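# A short proof of Borel summability for the two-dimensional Grosse–Wulkenhaar model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the renormalized free energy of the two-dimensional Grosse–Wulkenhaar model has an ultraviolet limit which is analytic in a cardioid and is the Borel sum of its perturbation series. The proof uses inclusion–exclusion over the matrix indices, a count of faces in ribbon graphs, one determinant estimate and Taylor's formula. The result is the main theorem of Z. Wang (2018), with one necessary correction. Besides Wick ordering, an explicit field-independent term of order $\lambda^2$ must be subtracted. We prove that the limit does not exist without it.

## 1. Introduction

### 1.1 The model

Let $c$ be a symmetric $k\times k$ matrix with nonnegative entries. Let $\phi$ be the centred Gaussian Hermitian matrix with $\mathbb E\,\phi_{pq}\phi_{q'p'}=c_{pq}\delta_{pp'}\delta_{qq'}$. Let $T=T(c)$ be the diagonal matrix with entries $T_{pp}=\sum_q c_{pq}$. The Wick-ordered interaction and the partition function are

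$$W=\operatorname{Tr}(\phi^4-4T\phi^2+2T^2),\qquad Z(c,\lambda)=\mathbb E\,e^{-\lambda W/4}\quad(\lambda\ge0).$$

Since $W$ is bounded below, expanding the exponential gives an asymptotic expansion as $\lambda\downarrow0$. By *perturbation series* we always mean such an expansion.

The self-dual Grosse–Wulkenhaar model [GW] has partition function $Z_N(\lambda)=Z(C_N,\lambda)$, where $C_N=(C_{mn})_{1\le m,n\le N}$ and

$$C_{mn}=\frac1{m+n-1}. \tag{1}$$

This is the model of [W, §2.2], with $N=\Lambda+1$ and the indices shifted by one. As in [W], we drop the fixed volume factor. The cardioid is

$$\mathcal C_\rho=\{\lambda\ne0:\ |\arg\lambda|<\pi,\ |\lambda|<\rho\cos^2(\tfrac12\arg\lambda)\}.$$

### 1.2 Previous results, and a correction

Wang [W, Theorem 1.1] states that, for small $\rho$, the limit $\lim_N\log Z_N$ exists, is analytic in $\mathcal C_\rho$ and is the Borel sum of its perturbation series. His argument uses the multiscale loop vertex expansion [R1, GR]. It involves a slice-testing expansion with a stopping rule, three forest formulas, Grassmann integrals and iterated Cauchy–Schwarz inequalities on graphs.

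To my knowledge this is the only earlier argument for this model at complex coupling. Recent work on related models uses the same machinery [R2]. Song, Weber and Wulkenhaar [SWW] constructed the measure for all $\lambda\ge0$ by stochastic quantization, but their results do not concern complex $\lambda$ or Borel summability.

The statement in [W] needs a correction. The coefficient of $\lambda^2$ in $\log Z_N$ is

$$\tfrac1{32}\operatorname{Var}W\ \ge\ \tfrac18\operatorname{Tr}C_N^4=\tfrac18\sum_{m,n,p,q\le N}C_{mn}C_{np}C_{pq}C_{qm},$$

and this tends to infinity. The divergence of $\operatorname{Var}W$ was observed in [SWW, §1]. It comes from one vacuum graph that Wick ordering does not remove. We therefore put

$$Y(c,\lambda)=e^{-\lambda^2\operatorname{Tr}c^4/8}\,Z(c,\lambda),\qquad F_N(\lambda)=\log Y(C_N,\lambda)=\log Z_N(\lambda)-\frac{\lambda^2}8\operatorname{Tr}C_N^4 .$$

This subtraction changes neither the normalized measure nor any other coefficient of $\log Z_N$.

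### 1.3 Results

**Theorem 1.** Let $(C_{mn})_{m,n\ge1}$ be symmetric with $0\le C_{mn}\le1/\max(m,n)$. Let $0<\rho\le e^{-110}$ and $L=2^{10}/\rho$.

1. Each $F_N$ extends holomorphically to $\mathcal C_\rho$. There is a holomorphic function $F$ with $\sup_{\mathcal C_\rho}|F_N-F|=O(N^{-1/5})$.
2. For each $j$, the $j$-th perturbative coefficient of $F_N$ converges to a limit $f_j$, and
$$\Big|F(\lambda)-\sum_{j<n}f_j\lambda^j\Big|\le L^n\,n!\,|\lambda|^n\qquad(\lambda\in\mathcal C_\rho,\ n\ge0).$$
Each $F_N$ satisfies the same bound with its own coefficients.
3. $F$ and all the $F_N$ are the Borel sums of their perturbation series.

The hypothesis covers (1), and also (1) with any nonnegative mass added to the denominator. The constants are not optimized.

**Corollary 2.** For the covariance (1), $|\log Z_N(\lambda)|\to\infty$ for every $\lambda\in\mathcal C_\rho$.

Thus the theorem of [W] is false as literally printed. With the missing vacuum counterterm included, all its conclusions hold on the whole cardioid.

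### 1.4 What is new

We write $Y(C_N,\lambda)=\sum_{S\subset\{1,\dots,N\}}\zeta_S(\lambda)$, where $\zeta_S$ is the part that uses exactly the matrix indices in $S$. We then prove

$$\|\zeta_S\|\le e^{-9k}\prod_{m\in S}\Big(\frac km\Big)^{6/5},\qquad k=|S|\ge1, \tag{2}$$

in a norm that controls Borel summability. Three features make this route short.

- $\zeta_S$ involves only $k\times k$ matrices, so a crude stability bound $e^{O(k)}$ suffices.
- All cancellations are read off from formal power series. None has to be exhibited inside an integral.
- The $\zeta_S$ with $S\ne\emptyset$ have a small sum, so the logarithm needs no forest formula.

The intermediate field and the resolvent bound in Section 4 are taken from [R1, W]. The idea of beating a stability bound with small ultraviolet factors goes back to Nelson [N]. The slice-testing expansion of [W] also starts from an inclusion–exclusion, but over slices of the propagator. Beyond textbook facts, the only outside result we use is the Nevanlinna–Sokal theorem.

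Throughout, $\rho=2\varepsilon^2$, so that $0<\varepsilon\le e^{-55}$. We write $[k]=\{1,\dots,k\}$.

## 2. A norm for Borel summability

Let $\mathcal G$ be the space of holomorphic functions $f$ on $\mathcal C_\rho$ for which there are numbers $f_0,f_1,\dots$ with

$$\|f\|:=\sup_{n\ge0}\ \sup_{\lambda\in\mathcal C_\rho}\frac{|R_nf(\lambda)|}{L^n\,n!\,|\lambda|^n}<\infty,\qquad R_nf=f-\sum_{j<n}f_j\lambda^j .$$

The coefficients are determined by $f$. We have $\sup|f|\le\|f\|$ and $|f_j|\le\|f\|L^jj!$. A Cauchy sequence therefore converges uniformly and coefficientwise, and the remainder bounds pass to the limit. So $\mathcal G$ is a Banach space.

The identity $R_n(fh)=\sum_{j<n}f_j\lambda^jR_{n-j}h+hR_nf$ and the inequality $\sum_{j=0}^nj!(n-j)!\le3\,n!$ give the standard bound

$$\|fh\|\le3\|f\|\,\|h\|. \tag{3}$$

**Nevanlinna–Sokal theorem** [S]. *Suppose that $f$ is holomorphic in the disc $\operatorname{Re}(1/\lambda)>1/\rho$, and that $|R_nf(\lambda)|\le AL^nn!|\lambda|^n$ there for all $n$. Then $\mathcal Bf(t)=\sum f_nt^n/n!$ converges near $0$ and continues analytically to a neighbourhood of $[0,\infty)$. In the disc,*

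$$f(\lambda)=\lambda^{-1}\int_0^\infty e^{-t/\lambda}\,\mathcal Bf(t)\,dt .$$

The disc lies in $\mathcal C_\rho$ because $\cos\theta\le\cos^2(\theta/2)$. Hence every $f\in\mathcal G$ is the Borel sum of its series. In particular, **an element of $\mathcal G$ whose coefficients all vanish is zero.**

## 3. Counting faces

We first recall the Feynman rules. Take $v$ labelled vertices, each with four half-edges, and let $\gamma$ rotate the half-edges cyclically at each vertex. A *graph* is a pairing of the half-edges, that is, an involution $\alpha$ without fixed points. It need not be connected.

The *corner* $h$ lies between the half-edges $h$ and $\gamma h$. In $(\operatorname{Tr}\phi^4)^v$ each corner carries a matrix index. Wick's rule forces this index to be constant on the cycles of $\gamma^{-1}\alpha$. These cycles are the *faces*, and the *length* of a face is its number of corners. The edge $e$ containing $h$ *borders* the faces $e^+,e^-$ of the two corners next to $h$. These two faces may coincide.

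A *melon* is a component with two vertices in which $\alpha\gamma^ph=\gamma^{-p}h'$ for all $p$, where $h$ and $h'$ lie at different vertices. Call a graph *admissible* if it has no face of length one and no melon.

**Lemma 3.** The perturbation series of $Y(c,\lambda)$ is

$$\sum_{v\ge0}\frac{(-\lambda/4)^v}{v!}\sum_{\substack{\text{admissible graphs}\\ \text{on }v\text{ vertices}}}\ \ \sum_{\ell:\,\text{faces}\to[k]}\ \prod_ec_{\ell(e^+)\ell(e^-)}. \tag{4}$$

*Proof.* By Wick's rule, $\mathbb E(\operatorname{Tr}\phi^4)^v$ is the corresponding sum over all graphs. A face of length one is a corner whose two half-edges are paired with each other.

Contracting one corner of $\operatorname{Tr}\phi^4$ gives $\operatorname{Tr}T\phi^2$, in four ways. Contracting two corners, which must be opposite, gives $\operatorname{Tr}T^2$, in two ways. So in $\mathbb EW^v$ a graph with $\tau$ faces of length one has multiplicity $\sum_j(-1)^j\binom\tau j$. This is $1$ if $\tau=0$ and $0$ otherwise.

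By the exponential formula, the series of $Z$ is the exponential of the sum over the connected graphs that remain. There are four melons on two labelled vertices. Together they contribute $\frac12(\lambda/4)^2\cdot4\operatorname{Tr}c^4=\lambda^2\operatorname{Tr}c^4/8$. The prefactor in $Y$ therefore removes exactly the melon components. ∎

**Lemma 4.** In an admissible graph, any set $U$ of faces is bordered by at least $\frac65|U|$ edges.

*Proof.* We first show that at most two corners of a vertex lie in faces of length two. If the corner $h$ lies in such a face, then $\alpha\gamma h=\gamma^{-1}\alpha h$. Any three corners of a vertex can be written $h,\gamma h,\gamma^2h$. If all three lie in faces of length two, then $\alpha\gamma^ph=\gamma^{-p}\alpha h$ for all $p$. There are three cases.

- If $\alpha h$ lies at another vertex, we have a melon.
- If $\alpha h=\gamma^{2p}h$ for some $p$, then $\alpha$ fixes $\gamma^ph$.
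- If $\alpha h=\gamma^{2p+1}h$ for some $p$, then the corner $\gamma^ph$ is a face of length one.

All three cases are excluded.

Now mark the corners of the faces in $U$, and give each the weight $1/(\text{length of its face})$. The total corner weight is $|U|$. Give weight $\frac12$ to each half-edge next to a marked corner. The total half-edge weight is at most the number of edges bordering $U$. At a single vertex we have:

| number of marked corners | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| corner weight is at most | 0 | 1/2 | 1 | 4/3 | 5/3 |
| half-edge weight is at least | 0 | 1 | 3/2 | 2 | 2 |

In each column the half-edge weight is at least $\frac65$ times the corner weight. Summing over the vertices proves the lemma. ∎

## 4. The analytic estimate

Fix integers $1\le m_1<\dots<m_k$ and a symmetric matrix $d$ with $0\le d_{pq}\le1/m_{\max(p,q)}$. Put

$$c(z)_{pq}=z_{\max(p,q)}\,d_{pq},\qquad z=(z_1,\dots,z_k).$$

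For a multi-index $a$, write $m^{-a}=\prod_pm_p^{-a_p}$.

**Proposition 5.** The function $Y(c(z),\lambda)$ extends to $[0,1]^k\times\mathcal C_\rho$, smoothly in $z$ and holomorphically in $\lambda$. For every $z\in[0,1]^k$ and every $a$,

$$\frac1{a!}\big\|\partial_z^aY(c(z),\cdot)\big\|\le e^{34k}\,(2^{10}\varepsilon)^{|a|}\,|a|!\ m^{-a}. \tag{5}$$

The series of $\partial_z^aY$ is obtained by differentiating (4) termwise.

The rest of this section proves the proposition. For matrices and operators, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ denote the operator, Hilbert–Schmidt and trace norms.

### Step 1. The intermediate field

Let $\sigma$ be a random Hermitian $k\times k$ matrix with density proportional to $e^{-\operatorname{Tr}\sigma^2/2}$. On the $k^2$-dimensional Hilbert space of complex $k\times k$ matrices, define the operators

$$\hat\sigma\xi=\sigma\xi+\xi\sigma,\qquad(D_u\xi)_{pq}=u_{pq}\xi_{pq}.$$

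Put $\lambda=2g^2$. Since $W=\operatorname{Tr}(\phi^2-2T)^2-2\operatorname{Tr}T^2$, for $g\ge0$ we have

$$e^{-\lambda W/4}=e^{g^2\operatorname{Tr}T^2}\ \mathbb E_\sigma\,e^{-ig\operatorname{Tr}\sigma(\phi^2-2T)}.$$

Now $\operatorname{Tr}\sigma\phi^2=\frac12\langle\phi,\hat\sigma\phi\rangle$, and $\phi$ has covariance $D_c$. Integrating over $\phi$ gives $Y(c,\lambda)=\mathbb E_\sigma\Phi_\sigma(gc)$, where

$$\Phi_\sigma(u)=\exp\Big(\operatorname{Tr}T(u)^2-\tfrac12\operatorname{Tr}u^4+2i\operatorname{Tr}\sigma T(u)\Big)\det(1+iD_u\hat\sigma)^{-1/2}. \tag{6}$$

The square root is continued from the value $1$ at $g=0$.

### Step 2. A complex domain for each $\sigma$

Fix $\sigma$ and put $s=(k+4\|\sigma\|^2)^{1/2}$, so that $\|\hat\sigma\|\le s$ and $s^2\ge k$. Define

$$G_\sigma=\{g:\operatorname{Re}(1/g)>1/\varepsilon\}\cup\{g:|g|<\varepsilon/s\},$$

$$P_\sigma=\Big\{w\in\mathbb C^k:\ \operatorname{dist}(w_p,[0,1])<\frac{m_p}{4\varepsilon s^2}\ \text{ for all }p\Big\}.$$

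The map $g\mapsto2g^2$ sends the first part of $G_\sigma$ conformally onto $\mathcal C_\rho$. For $g\in G_\sigma$,

$$|g|\le\varepsilon\qquad\text{and}\qquad\Big|\frac g{1+igx}\Big|\le1\quad\text{for all real }|x|\le s. \tag{7}$$

Indeed, $|1/g+ix|>1/\varepsilon$ on the first part, and $|gx|\le\varepsilon$ on the second.

Let $b$ be the $k\times k$ matrix $b_{pq}=1/\max(p,q)$. Let $Q=b^2$ be its matrix square, and put $t_p=\sum_qb_{pq}\le1+\log(k/p)$. Then

$$\sum_{p,q}b_{pq}\le2k,\qquad Q_{pq}\le\sum_{r\ge1}r^{-2}\le2,\qquad\sum_{p,q}Q_{pq}=\sum_pt_p^2\le k\int_0^1(1-\log x)^2dx=5k. \tag{8}$$

Let $g\in G_\sigma$, $w\in P_\sigma$ and $u=g\,c(w)$. Take $z\in[0,1]^k$ nearest to $w$ and write $c=c(z)$. Since $m_p\ge p$,

$$u=gc+\eta,\qquad0\le c_{pq}\le b_{pq},\qquad|\eta_{pq}|\le\frac1{4s^2}.$$

In particular, $|u_{pq}|\le\varepsilon b_{pq}+1/(4k)\le b_{pq}$.

### Step 3. The determinant

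We claim that, for such $u$,

$$\det(1+iD_u\hat\sigma)=\exp\big(2i\operatorname{Tr}\sigma T(u)+\vartheta\big),\qquad|\vartheta|\le k+2\varepsilon\sum_{p,q}Q_{pq}|\sigma_{pq}|^2. \tag{9}$$

The operator $K=D_c^{1/2}\hat\sigma D_c^{1/2}$ is self-adjoint and $\|K\|\le s$. By (7), the operator $R=g(1+igK)^{-1}$ exists and $\|R\|\le1$. Direct multiplication shows that

$$(1+igD_c\hat\sigma)^{-1}=1-iD_c^{1/2}RD_c^{1/2}\hat\sigma .$$

Therefore

$$\det(1+iD_u\hat\sigma)=\det(1+igK)\,\det(1+X_1+X_2),$$

where $X_1=iD_\eta\hat\sigma$ and $X_2=D_\eta\hat\sigma D_c^{1/2}RD_c^{1/2}\hat\sigma$.

*The first factor.* For each eigenvalue $x$ of $K$, (7) gives

$$|\log(1+igx)-igx|=\Big|\int_0^x\frac{g^2y\,dy}{1+igy}\Big|\le\frac\varepsilon2x^2 .$$

The operator $K$ is the sum of a left-multiplication part and a right-multiplication part. Each has squared Hilbert–Schmidt norm $\sum_{p,q,r}c_{pr}c_{qr}|\sigma_{pq}|^2$. Hence

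$$|\log\det(1+igK)-ig\operatorname{Tr}K|\le\frac\varepsilon2\|K\|_2^2\le2\varepsilon\sum_{p,q}Q_{pq}|\sigma_{pq}|^2 .$$

*The second factor.* We have $\|X_1\|\le1/(4s)\le\frac14$ and $\|X_2\|\le\frac14$. The space has dimension $k^2$, and $\|D_c^{1/2}\|_2^2\le2k$ by (8). Thus

$$\|X_1\|_2^2\le\frac{k^2}{16s^2}\le\frac k{16},\qquad\|X_2\|_1\le\tfrac14\|D_c^{1/2}\|_2^2\le\frac k2,\qquad\|X_2\|_2^2\le\|X_2\|\,\|X_2\|_1\le\frac k8 .$$

For $X=X_1+X_2$ and $n\ge2$ we have $|\operatorname{Tr}X^n|\le2^{2-n}\|X\|_2^2$. The logarithmic series then gives

$$|\log\det(1+X)-\operatorname{Tr}X_1|\le\|X_2\|_1+\|X\|_2^2\le\frac k2+\frac{3k}8\le k .$$

Finally, $ig\operatorname{Tr}K+\operatorname{Tr}X_1=i\operatorname{Tr}D_u\hat\sigma=2i\operatorname{Tr}\sigma T(u)$. This proves (9).

### Step 4. An integrable bound

The open set $G_\sigma\times P_\sigma$ is star-shaped, and by (9) the determinant has no zero on it. So $\Phi_\sigma(g\,c(w))$ is holomorphic there. From $|u_{pq}|\le b_{pq}$ and (8),

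$$|\operatorname{Tr}T(u)^2|\le5k,\qquad\tfrac12|\operatorname{Tr}u^4|\le\tfrac12\sum_{p,q}Q_{pq}^2\le5k,$$

$$|\operatorname{Tr}\sigma T(u)|\le\sum_pt_p|\sigma_{pp}|\le20k+\tfrac1{16}\sum_p\sigma_{pp}^2 .$$

Put $\beta_{pq}=(Q_{pq}+2\delta_{pq})/32$. Inserting these bounds and (9) into (6) gives

$$|\Phi_\sigma(g\,c(w))|\le B(\sigma):=\exp\Big(31k+\sum_{p,q}\beta_{pq}|\sigma_{pq}|^2\Big)\quad\text{on }G_\sigma\times P_\sigma. \tag{10}$$

By (8), $\beta_{pq}\le\frac18$ and $\sum\beta_{pq}\le k/4$. The entries $\sigma_{pq}$ with $p\le q$ are independent Gaussians, and $(1-x)^{-1/2}\le e^x$ on $[0,\frac12]$. Hence

$$\mathbb EB^2=e^{62k}\prod_{p,q}(1-4\beta_{pq})^{-1/2}\le e^{63k}.$$

For $\|\sigma\|$ we use the usual net argument. By volume comparison, the unit sphere of $\mathbb C^k$ has a $\frac14$-net with at most $9^{2k}$ points $y$. On this net, $\max_y|\langle y,\sigma y\rangle|\ge\frac12\|\sigma\|$. Each $\langle y,\sigma y\rangle$ is a standard normal variable, so

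$$\mathbb Ee^{s^2/64}=e^{k/64}\,\mathbb Ee^{\|\sigma\|^2/16}\le e^{k/64}\,81^k\sqrt2\le e^{5k}.$$

The Cauchy–Schwarz inequality now gives

$$\mathbb E\big[B\,e^{s^2/128}\big]\le e^{34k}. \tag{11}$$

### Step 5. Cauchy estimates

Fix $z\in[0,1]^k$ and let $h(g)=\partial_z^a\Phi_\sigma(g\,c(z))/a!$. Cauchy's inequality in $w$ and (10) give

$$|h(g)|\le H:=B(\sigma)\,(4\varepsilon s^2)^{|a|}\,m^{-a}\qquad(g\in G_\sigma).$$

The set $G_\sigma$ contains the disc about $0$ of radius $r=\varepsilon/s$. So the Taylor coefficients of $h$ satisfy $|h_j|\le Hr^{-j}$. It follows that, on all of $G_\sigma$,

$$\Big|h(g)-\sum_{j<2n}h_jg^j\Big|\le(2n+1)\,H\,(|g|/r)^{2n}. \tag{12}$$

For $|g|\ge r$ this is the triangle inequality. For $|g|<r$ it is the Schwarz lemma, since there the remainder is bounded by $(2n+1)H$ and vanishes to order $2n$ at $0$.

We have $(|g|/r)^2=s^2|\lambda|/\rho$ and $2n+1\le4^n$. Use the inequality $(4s^2)^j\le2^{10j}j!\,e^{s^2/256}$ with $j=n$ and with $j=|a|$. The right side of (12) is then at most

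$$L^nn!\,|\lambda|^n\cdot(2^{10}\varepsilon)^{|a|}\,|a|!\ m^{-a}\cdot B(\sigma)\,e^{s^2/128}.$$

By (11) this is integrable. The case $n=0$ shows that $\mathbb E_\sigma\Phi_\sigma(g\,c(z))$ is holomorphic in $\lambda\in\mathcal C_\rho$, and that it may be differentiated in $z$ under the expectation.

Since $\Phi_{-\sigma}(-u)=\Phi_\sigma(u)$, we have $\mathbb Eh_j=0$ for odd $j$. Taking expectations in (12) therefore gives (5).

The Taylor coefficients in $g$ of $\Phi_\sigma(g\,c(z))$ are polynomials in $z$ and $\sigma$. So the series of $\partial_z^aY$ is the termwise derivative of the series of $Y$. The latter is (4), by uniqueness of asymptotic expansions. This proves Proposition 5. ∎

## 5. Proof of Theorem 1

### Inclusion–exclusion

Let $S=\{m_1<\dots<m_k\}$ be a nonempty set of positive integers. For $A\subset[k]$, put

$$c^A(z)_{pq}=\mathbf 1_{p,q\in A}\ z_{\max(p,q)}\,C_{m_pm_q},\qquad\zeta_S(z)=\sum_{A\subset[k]}(-1)^{k-|A|}\,Y(c^A(z),\cdot).$$

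Proposition 5 applies to each of these $2^k$ terms. Write $\zeta_S=\zeta_S(1,\dots,1)$ and $\zeta_\emptyset=1$.

Zero rows and columns of $c$ do not affect $Y(c,\lambda)$. So $Y(c^A(1,\dots,1),\cdot)$ depends only on the set $\{m_p:p\in A\}$, and Möbius inversion gives

$$Y_N:=Y(C_N,\cdot)=\sum_{S\subset[N]}\zeta_S. \tag{13}$$

The terms $\zeta_S$ do not depend on $N$.

### Vanishing of low derivatives

The series of $Y(c^A(z),\cdot)$ is the series (4) for $c^{[k]}(z)$, restricted to labellings with values in $A$. The alternating sum over $A$ keeps exactly the labellings **onto** $[k]$.

In such a labelling at least $k-j+1$ faces have a label $\ge j$. By Lemma 4, at least $\frac65(k-j+1)$ edges border these faces. Each of these edges carries one of the variables $z_j,\dots,z_k$. Hence every monomial in the series of $\zeta_S(z)$ has degree at least $\frac65(k-j+1)$ in $z_j,\dots,z_k$.

An element of $\mathcal G$ with zero series is zero. Therefore, for each $j\in[k]$,

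$$\partial^a\zeta_S(z)=0\quad\text{if}\quad z_j=\dots=z_k=0\ \text{ and }\ a_j+\dots+a_k<\tfrac65(k-j+1). \tag{14}$$

### Taylor's formula

For $a\ne0$, let $p=p(a)$ be the first index with $a_p>0$. Let $y_a(t)=(1,\dots,1,t,0,\dots,0)$, with $t$ in position $p$. For any smooth $f$ on $[0,1]^k$ and any integer $\nu\ge1$,

$$f(1,\dots,1)=\sum_{|a|<\nu}\frac{\partial^af(0)}{a!}+\sum_{|a|=\nu}\int_0^1\frac{\partial^af(y_a(t))}{a!}\ a_p(1-t)^{a_p-1}\,dt. \tag{15}$$

For $k=1$ this is Taylor's formula with integral remainder. For $k>1$, first expand in $z_k$ to order $\nu$. Then apply the formula for $k-1$ variables, at order $\nu-a_k$, to each coefficient $\partial_k^{a_k}f(\cdot,0)/a_k!$ with $a_k<\nu$.

Take $\nu=\lceil6k/5\rceil$. Apply (15) to $f(z)=(R_n\zeta_S(z))(\lambda)$, for each fixed $n$ and $\lambda$. By Proposition 5, $R_n$ commutes with $\partial^a$.

The first sum in (15) vanishes by (14) with $j=1$. In the second sum, only those $a$ contribute for which

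$$a_j+\dots+a_k\ge\tfrac65(k-j+1)\quad\text{for all }j. \tag{16}$$

Indeed, for $j\le p(a)$ the left side equals $\nu$, so the inequality holds. If it fails for some $j>p(a)$, then (14) applies at $y_a(t)$.

Put $m_0=1$. Since the $m_j$ increase, (16) implies

$$m^{-a}=\prod_{j=1}^k\Big(\frac{m_{j-1}}{m_j}\Big)^{a_j+\dots+a_k}\le\prod_{j=1}^k\Big(\frac{m_{j-1}}{m_j}\Big)^{\frac65(k-j+1)}=\prod_{m\in S}m^{-6/5}.$$

We have $k\le\nu\le2k$. So there are at most $2^{3k}$ multi-indices with $|a|=\nu$, and

$$\nu!\le\nu^{\nu-1}\le(2k)^{6k/5}\le4^kk^{6k/5}.$$

The weight $a_p(1-t)^{a_p-1}$ has integral $1$. Hence (5) and (15) give

$$\|\zeta_S\|\le2^{3k}\cdot2^k\cdot e^{34k}\,(2^{10}\varepsilon)^k\cdot4^k\prod_{m\in S}\Big(\frac km\Big)^{6/5}.$$

Since $2^{16}e^{34}\varepsilon\le e^{-9}$, this proves (2).

### Summation

For each $k\ge1$,

$$\sum_{|S|=k}\ \prod_{m\in S}\Big(\frac km\Big)^{6/5}\le\prod_{m\ge1}\Big(1+\Big(\frac km\Big)^{6/5}\Big)\le\exp\Big(k\int_0^\infty\log(1+x^{-6/5})\,dx\Big)\le e^{7k}.$$

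For the last step, the integral is at most $\log2+\frac65$ over $(0,1)$ and at most $5$ over $(1,\infty)$. Thus

$$\sum_{S\ne\emptyset}\|\zeta_S\|\le\sum_{k\ge1}e^{-2k}<\frac16 .$$

By (13), $Y_N$ converges in $\mathcal G$ to a limit $Y_\infty$, and $\|Y_N-1\|\le\frac16$ for all $N\le\infty$. Singling out the largest element of $S$ also gives

$$\|Y_\infty-Y_N\|\le\sum_{k\ge1}e^{-2k}\sum_{m>N}\Big(\frac km\Big)^{6/5}=O(N^{-1/5}).$$

### The logarithm

By (3), for $\|f\|,\|h\|\le\frac16$ we have $\|f^j-h^j\|\le j\,2^{1-j}\|f-h\|$. So on this ball the series

$$\log(1+f)=\sum_{j\ge1}\frac{(-1)^{j-1}}jf^j$$

converges in $\mathcal G$ and defines a $2$-Lipschitz map.

It follows that $F_N=\log Y_N$ and $F=\log Y_\infty$ belong to $\mathcal G$, have norm at most $\frac13$, and satisfy $\|F_N-F\|=O(N^{-1/5})$. For $0<\lambda<\rho$ this $F_N$ is the real logarithm of Section 1.2.

Parts 1 and 2 of the theorem now follow from the definition of the norm. Part 3 follows from the Nevanlinna–Sokal theorem. ∎

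## 6. Proof of Corollary 2

For the covariance (1), all entries with both indices in $[2^j,2^{j+1})$ are at least $2^{-j-2}$. The terms of $\operatorname{Tr}C_N^4$ with all four indices in this block therefore sum to at least $2^{4j}\,2^{-4j-8}=2^{-8}$. Hence

$$\operatorname{Tr}C_N^4\ge2^{-8}\lfloor\log_2(N+1)\rfloor\longrightarrow\infty .$$

On $\mathcal C_\rho$ we have $\log Z_N=F_N+\frac{\lambda^2}8\operatorname{Tr}C_N^4$, with $|F_N|\le\frac13$ and $\lambda\ne0$. So $|\log Z_N(\lambda)|\to\infty$. ∎

## References

- **[GR]** R. Gurau and V. Rivasseau, *The multiscale loop vertex expansion*, Ann. Henri Poincaré 16 (2015); arXiv:1312.7226.
- **[GW]** H. Grosse and R. Wulkenhaar, *Renormalisation of $\phi^4$-theory on noncommutative $\mathbb R^2$ in the matrix base*, JHEP 12 (2003) 019.
- **[N]** E. Nelson, *A quartic interaction in two dimensions*, in Mathematical Theory of Elementary Particles, MIT Press, 1966.
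- **[R1]** V. Rivasseau, *Constructive matrix theory*, JHEP 09 (2007) 008; arXiv:0706.1224.
- **[R2]** V. Rivasseau, *Multiscale loop vertex expansion for cumulants, the $\phi^4_2$ model*, arXiv:2608.27188.
- **[S]** A. D. Sokal, *An improvement of Watson's theorem on Borel summability*, J. Math. Phys. 21 (1980) 261–263.
- **[SWW]** C. Song, H. Weber and R. Wulkenhaar, *Stochastic quantization of $\lambda\phi^4_2$-theory in 2-d Moyal space*, arXiv:2502.02355.
- **[W]** Z. Wang, *Constructive renormalization of the 2-dimensional Grosse–Wulkenhaar model*, Ann. Henri Poincaré 19 (2018); arXiv:1805.06365.
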